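\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\setlist{nosep,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ECHO}{\textsf{ECHO}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Vhs}{V^{\mathsf{hs}}}
\allowdisplaybreaks
\title{\textsf{An \ECHO{} of Hindsight: Storage as a Substitute for Foresight in Online Trading}}
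\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online trading with $m$ storable goods over $T$ periods. Each period brings a random menu of $A$ actions, and each action has a reward and a vector of inventory changes of Euclidean length at most $R$. We show that polylogarithmically more storage replaces perfect foresight. Let $N=\max\{m,A,T,3\}$. For every distribution of i.i.d.\ menus, an online policy with capacities $O((B_i+R)\log^2N)$ earns the expected reward of the hindsight optimum with capacities $B_i$, up to $1/N$ over the whole horizon. The constant is absolute, and no regularity, nondegeneracy or slack is assumed. The result extends to Markov menus, with $R$ multiplied by a mixing time. The policy, \ECHO{}, measures how hindsight trades are correlated with past and future shocks, and makes both responses after the shock. It runs in polynomial time given a simulator. For a trader who starts and ends empty and has ample storage, we also bound regret by $O(\log^4N)$ times the sum of the gap between the fluid and hindsight values and a start-up cost. Examples show that some power of the logarithm, the Euclidean trade size, and a dependence on mixing are all unavoidable.
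\end{abstract}

\section{Introduction}

A firm that buys, stores and resells goods has two defenses against uncertain prices and demand. It can forecast them, or it can carry more stock. Regret against hindsight measures the value of a perfect forecast when storage is held fixed. \citet{akk} analyze this quantity for one good with i.i.d.\ prices and capacity proportional to the horizon. They find that it depends delicately on the initial inventory and on the price distribution near its median. Smaller capacities, dependent prices and transaction costs are among the questions they leave open.

Their analysis reads each hindsight marginal value off a one-dimensional random walk. No such description is available once goods are linked by bundle trades or conversions, and the possible local geometries of the distribution multiply. We therefore look for a comparison between online and hindsight trading that holds on all instances at once.

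We ask three questions. \textit{(i) How much extra storage makes up for not knowing the future?} \textit{(ii) Does the answer deteriorate with many goods, irregular distributions or dependent arrivals?} \textit{(iii) What follows for regret when the trader starts empty and receives no extra storage?}

\subsection{Main contributions}

\begin{enumerate}[label=$(\roman*)$,itemsep=0.5em]
\item \textit{Storage replaces foresight.} Theorem~\ref{thm:main} converts any clairvoyant trading plan into an online policy. The policy takes each action in each state as often as the plan does, so it has the same expected reward. In every direction, its inventory fluctuates by at most $O(\log^2N)$ times the sum of the plan's fluctuation and a single-trade term. Corollary~\ref{cor:storage} draws the consequence for separate and pooled storage limits. The number of goods enters the factor only through the logarithm, and the distribution does not enter it at all.

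\item \textit{Regret from an empty start.} Theorem~\ref{thm:empty} shows that the online loss against the fluid relaxation is at most $O(\log^4N)$ times the loss of hindsight itself, plus a start-up cost. Here the hindsight loss is maximized over horizons up to $T$. Thus a purely offline calculation bounds regret on every instance. For one good, this recovers the no-gap rates of \citet{akk} up to logarithms and extends them to Markov prices (Corollary~\ref{cor:markov}).

\item \textit{Limits of the substitution.} Proposition~\ref{prop:limits} shows that no constant factor suffices, and that neither the Euclidean trade size nor the mixing time can be dropped.

\item \textit{Key technical idea.} We do not estimate value functions or shadow prices. We take the part of the hindsight plan that is linear in the shocks and \emph{fold} it in time: whatever hindsight does $s$ steps before a shock, the policy does $s$ rounds after it. A matrix filter makes this linear rule implementable for arbitrary distributions, with no polynomial loss in the dimension.
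\end{enumerate}

\subsection{Related literature}

\paragraph{\it Regret in resource allocation.}
When resources are only consumed, regret bounds are known for finitely many types \citep{vera} and under conditions on local probability mass \citep{besbes,zhang}. With replenishment, \citet{chen} prove $\widetilde O(\sqrt T)$ regret for bounded distributions, polylogarithmic regret under nondegeneracy, and an $\Omega(\sqrt T)$ lower bound on a degenerate instance. The closest model is that of \citet{akk}. In dynamic matching, \citet{soar} express the reward of an online policy through hindsight values at smaller sizes. Theorem~\ref{thm:empty} is similar in spirit, but must respect inventory constraints in every period.

\paragraph{\it Buffers and future information.}
Backpressure policies lose $O(1/B)$ per period with buffers of size $B$ \citep{neely,kanoria}. Faster rates hold under curvature or polyhedral structure \citep{berry,huang}. These guarantees are stated against a fluid value and have instance-dependent constants. Backpressure needs no knowledge of the distribution, whereas we need a simulator. \citet{spencer} and \citet{bray} quantify the value of lookahead in particular queueing systems. We know of no published result that matches the hindsight reward for arbitrary menus with polylogarithmic extra storage.

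\paragraph{\it Vector balancing and linear policies.}
Menus $\{+x,-x\}$ without rewards give online vector balancing, where polylogarithmic bounds are known \citep{bjss,als,krr}. Our rounding step adapts the self-balancing walk of \citet{als}. In that special case a fractional plan can keep inventory at zero, so there are no shocks to offset. Policies affine in past disturbances are standard \citep{bental}. Lemma~\ref{lem:level} is a version of the level-one inequality \citep{talagrand}, and our shocks come from the martingale approximation of \citet{gordin}.

\section{Model}\label{sec:model}

\subsection{Menus, policies and plans}

States $(\xi_t)_{t\in\mathbb Z}$ form a stationary Markov chain on a standard Borel space, with marginal $P$ and kernel $Q$. The trader sees $\xi_0$ before trading starts. In period $t=1,\dots,T$ it observes $\xi_t$ and chooses $a_t\in\{1,\dots,A\}$. It earns $r(\xi_t,a_t)\in[-1,1]$, and its inventory becomes
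\[
y_t=y_{t-1}+x(\xi_t,a_t)\in\R^m,\qquad |x(\xi,a)|\le R .
\]
Here $|\cdot|$ is the Euclidean norm, and $r$ and $x$ are arbitrary measurable functions. An online policy uses only the history and independent randomization. Let $\cF_t$ be generated by the states and the randomization through period $t$. An action with $x=0$ is a \emph{hold}. A \emph{rule} is a conditional distribution $p(a\mid\xi)$.

Fix $N\ge\max\{m,A,T,3\}$ and put $\ell=\log N$. For a sufficiently large absolute constant $c$, let $\tau\ge1$ be an integer with
\begin{equation}\label{eq:mix}
\sup_\xi\|Q^\tau(\xi,\cdot)-P\|_{\rm TV}\le\delta:=N^{-2c}.
\end{equation}
For i.i.d.\ states, $\tau=1$. In general one can take $\tau=O(t_{\rm mix}\,\ell)$, where $t_{\rm mix}$ is the time needed to reach total variation distance $1/4$. The letter $C$ denotes absolute constants.

\begin{definition}[Plans]
A \emph{plan} of horizon $T$ is a sequence of probability vectors $\alpha_1,\dots,\alpha_T$ on the actions, each a measurable function of the whole path $\xi_1,\dots,\xi_T$. Its reward is $\E\sum_{t,a}\alpha_t(a)r(\xi_t,a)$, and its cumulative flow is $Y_t=\sum_{s\le t}\sum_a\alpha_s(a)x(\xi_s,a)$. It is \emph{closed} if $Y_T=0$. Its \emph{average rule}, \emph{drift}, and \emph{spread} in direction $f\in\R^m$ are
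\[
p(a\mid\xi)=\frac1T\sum_{t=1}^T\E[\alpha_t(a)\mid\xi_t=\xi],\qquad
v=\frac{\E Y_T}{T},\qquad
\sigma(f)=\frac1T\sum_{t=1}^T\sigma_t(f)+\sigma_T(f),
\]
where $\sigma_t(f)=\E|f\cdot(Y_t-\E Y_t)|$.
\end{definition}

Plans may split a period between actions, which only strengthens the benchmark. Online policies may not.

\subsection{Storage sets and benchmarks}

A \emph{storage set} is a nonempty closed convex set $\cK\subseteq\R_+^m$ such that $0\le y'\le y\in\cK$ implies $y'\in\cK$. Examples are a box $\prod_i[0,B_i]$, a shared warehouse $\{y\ge0:\sum_iy_i\le B\}$, and the whole orthant.

Suppose every menu contains a hold. Let $\Vhs(n)$ be the best reward of a closed plan of horizon $n$ with $Y_t\in\cK$ for all $t$. The fluid value per period is
\[
\FL=\sup\Big\{\int\sum_ap(a\mid\xi)r(\xi,a)\,dP\;:\;\int\sum_ap(a\mid\xi)x(\xi,a)\,dP=0\Big\}.
\]
The average rule of a closed plan is feasible here, so $\Vhs(n)\le n\,\FL$. Define
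\[
\Gap(T)=\max_{1\le n\le T}\{n\,\FL-\Vhs(n)\}.
\]
This quantity involves no online decisions.

\begin{example}\label{ex:one}
The model of \citet{akk} has $m=R=1$, flows $x\in\{-1,0,1\}$, and reward $-\pi(\xi)x$ at price $\pi(\xi)\in[0,1]$. Transaction costs change $r$, and charging losses change $x$. With several goods, an action may trade a bundle, turn inputs into outputs, or move a vehicle between stations.
\end{example}

\section{Fundamental Limits}\label{sec:limits}

We first identify three things on which the required storage must depend. In each example, a plan that never splits actions needs only constant storage per good. Part (a) combines known results \citep{barany,bjss}. Proofs are in Appendix~\ref{app:limits}.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}[label=$(\alph*)$]
\item There is an i.i.d.\ instance with $m=A=2$ and $R=1$ in which a plan keeps $|Y_t|\le4$, while every online policy has $\max_t|y_t-y_0|=\Omega(\sqrt{\log T/\log\log T})$ with probability $1-o(1)$.
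\item There are i.i.d.\ instances with $T=m$, $A=2m$ and flows in $\{-1,1\}^m$, so that $R=\sqrt m$, in which a plan keeps $\|Y_t\|_\infty\le1$, while every online policy has $\max_t\|y_t-y_0\|_\infty=\Omega(R/\sqrt{\log m})$ with probability $1-o(1)$.
\item For every $k\ge2$ and $T\ge k^2$, Example~\ref{ex:one} has a price chain with $t_{\rm mix}=O(k^2)$ for which an online trader needs capacity $\Omega(k)$ to earn half the hindsight profit at capacity one.
\end{enumerate}
\end{proposition}

\section{Algorithmic Design}\label{sec:design}

The average rule $p$ is an online policy with exactly the reward of the plan. Its inventory, however, typically wanders a distance of order $\sqrt T$. The plan avoids this by correlating its actions with the arrivals around them. We restore those correlations without changing the average rule.

\subsection{\ECHO{}: folding anticipation into reaction}\label{sec:echo}

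\ECHO{} stands for \textsf{E}mulating \textsf{C}orrelations of the \textsf{H}indsight \textsf{O}ptimum. Rescale flows so that $R=1$, and take a plan of horizon $n\tau$. Let $\bar x(\xi)=\sum_ap(a\mid\xi)x(\xi,a)$, which has mean $v$.

\paragraph{Step 1: shocks.}
Block $j$ consists of periods $(j-1)\tau+1,\dots,j\tau$. Put
\[
S_j=\sum_{t\in\text{block }j}(\bar x(\xi_t)-v),\qquad
\chi_j=\sum_{i>j}\E[S_i\mid\xi_{j\tau}],\qquad
W_j=S_j+\chi_j-\chi_{j-1},
\]
and $\Sigma=\E W_1W_1^\top$. For i.i.d.\ states, $\chi_j=0$ and $W_j=\bar x(\xi_j)-v$.

\paragraph{Step 2: responses.}
For each lag $s\in\mathbb Z$, writing $j(t)=\lceil t/\tau\rceil$, define
\begin{equation}\label{eq:mu}
\mu_s(\xi,a)=\frac1{n\tau}\sum_{t=1}^{n\tau}\one\{1\le j(t)-s\le n\}\,
\E\big[(\alpha_t(a)-p(a\mid\xi))\,W_{j(t)-s}\;\big|\;\xi_t=\xi\big].
\end{equation}
Positive lags describe reaction and negative lags describe anticipation. The \emph{folded} responses are $\tilde\mu_0=\mu_0$ and $\tilde\mu_s=\mu_s+\mu_{-s}$ for $s\ge1$.

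\paragraph{Step 3: the perturbation.}
Divide online time into rounds of $L=\lceil C_L\ell^2\rceil$ blocks. Let $\overline W_k$ be the sum of the shocks in round $k$. With $\rho=10\tau\sqrt\ell$, set $z_k=0$ for $k\le0$ and
\begin{equation}\label{eq:z}
z_k=z_{k-1}+\rho^{-2}(\overline W_k-\Sigma z_{k-1}).
\end{equation}
In round $k$, the rule is perturbed by
\begin{equation}\label{eq:d}
d_k(\xi,a)=\frac1L\sum_{s=0}^{n-1}w_{k-s}\,\tilde\mu_s(\xi,a)\cdot z_{k-s-2}.
\end{equation}
The weights $w_k\in[0,1]$ are deterministic and vanish for $k\le0$. They equal one in every round of the basic policy, and vary only in Theorem~\ref{thm:empty}.

\paragraph{Step 4: rounding.}
Let $p_t$ and $d_t$ be the rule and the perturbation in force in period $t$. In the basic policy $p_t=p$. Write
\[
\eta_t(\xi,a)=x(\xi,a)-\sum_{a'}p_t(a'\mid\xi)x(\xi,a'),\qquad
u_t=\int\sum_ad_t(\xi,a)x(\xi,a)\,dP .
\]
With $\kappa=1/(C_\kappa\ell)$ and $\zeta_t=0$ for $t\le0$, form
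\[
d_t'(\xi,a)=d_t(\xi,a)-\kappa\,p_t(a\mid\xi)\,\eta_t(\xi,a)\cdot\zeta_{t-\tau}.
\]
Clip each entry of $d_t'$ to $[-p_t/2,p_t/2]$, add $p_t$, and normalize to obtain a rule $q_t$. Draw $a_t$ from $q_t(\cdot\mid\xi_t)$, and record the rounding error
\[
\zeta_t=\zeta_{t-\tau}+\eta_t(\xi_t,a_t)-u_t .
\]
The constants $C_L$ and $C_\kappa$ are absolute.

\subsection{Performance guarantees of \ECHO{}}

\begin{theorem}\label{thm:main}
For every instance and every plan of horizon $T$, there is an online policy with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item For every $t$, the law of $(\xi_t,a_t)$ is within $N^{-3}$ of $P(d\xi)\,p(a\mid\xi)$ in total variation. In particular, the expected total reward is within $1/N$ of the plan's.
\item For every $f\in\R^m$, with probability at least $1-N^{-3}$,
\[
\max_{t\le T}|f\cdot(y_t-y_0-tv)|\le C\ell^2\big(\sigma(f)+\tau R|f|\big).
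\]
\item Suppose one can sample from $P$ and simulate the chain forward and backward from a given state. Then the policy can be implemented with $N^{O(1)}$ simulations, evaluations of the plan, and arithmetic operations.
\end{enumerate}
\end{theorem}

For i.i.d.\ states, part (c) needs only samples from $P$. When the plan is the hindsight optimum under linear storage constraints, evaluating it means solving a linear program.

\begin{corollary}\label{cor:storage}
Let a plan start from $y^*\in\cK$ and keep $y^*+Y_t\in\cK$ for all $t$. There is an online policy, with a suitable initial inventory, whose expected reward is within $1/N$ of the plan's and whose inventory stays in
\[
C\ell^2\big(\cK+\tau R\,[0,1]^m\big)
\]
with probability at least $1-N^{-2}$. Moreover, $|\E(y_T-y_0)-\E Y_T|\le R/N$.
\end{corollary}

Thus capacities $C\ell^2(B_i+\tau R)$ match hindsight with capacities $B_i$. A shared warehouse of size $C\ell^2(B+m\tau R)$ matches hindsight with size $B$. The last assertion shows that the reward does not come from selling off the additional initial stock. If holds are available, the storage limits can be enforced surely: hold from the first threatened violation onward, at expected cost at most $2/N$.

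Corollary~\ref{cor:storage} starts with a safety stock and matches the terminal inventory only in expectation. The next theorem builds the stock during the horizon and unwinds it again.

\begin{theorem}\label{thm:empty}
Suppose every menu contains a hold. Fix a storage set $\cK$ and let $b=\lceil C_b\ell^4\tau R\rceil$, where $C_b$ is an absolute constant.
\begin{enumerate}[label=$(\alph*)$]
\item There is an online policy that starts with $b$ units of each good and has expected reward at least $T\,\FL-C\ell^4(\Gap(T)+\tau)$. With probability at least $1-N^{-2}$, it ends in $[0,2b]^m$ and satisfies
\begin{equation}\label{eq:envelope}
y_t\in C\ell^2\cK+[0,2b]^m,\qquad\|y_t\|_\infty\le2b+RT/\ell\qquad(t\le T).
\end{equation}
\item Suppose also that flows are integral and that every menu allows buying or selling one unit of any one good. Then there is an online policy that starts empty and has expected reward at least
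\[
T\,\FL-C\ell^4\big(\Gap(T)+m\tau R\big).
\]
With probability at least $1-N^{-2}$, it satisfies \eqref{eq:envelope} and ends empty.
\end{enumerate}
\end{theorem}

Take $\cK=\R_+^m$ in part (b). Since $\Vhs(T)\le T\,\FL$, the regret is at most $C\ell^4(\Gap(T)+m\tau R)$. For a fixed instance and large $T$, the second bound in \eqref{eq:envelope} fits inside any capacity proportional to $T$, so no extra storage is used in that regime. Conversely, a feasible online policy cannot beat hindsight. The optimal online loss against the fluid value, maximized over horizons up to $T$, is therefore determined by $\Gap(T)$ up to the stated factor and start-up cost.

\begin{corollary}\label{cor:markov}
In Example~\ref{ex:one}, let prices follow a fixed chain with $t_{\rm mix}<\infty$ and marginal distribution function $F$. Suppose $|2F(u)-1|\ge c_F|u-u_0|^{\beta+1}$ for almost all $u\in[0,1]$, for some $u_0\in[0,1]$, $c_F>0$ and $\beta\ge0$. With capacity proportional to $T$ and $y_0=y_T=0$, a policy that is feasible on every path has regret $\widetilde O(T^{\beta/(2\beta+2)})$.
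\end{corollary}

The regret bound need not be tight when hindsight is itself far from the fluid value. With a median gap, $\Gap(T)$ has order $\sqrt T$, and Theorem~\ref{thm:empty} does not recover the finer exponents of \citet{akk}.

\subsection{Proof ideas: folding, filtering and rounding}

Consider one shock. A plan with small inventory must offset it by other trades, some made before the shock and some after. The part left over after the responses at lags $-h,\dots,h$ is the correlation of the shock with the plan's net flow over that window. It is therefore controlled by the plan's inventory at the two ends of the window. After folding, the same quantity is the part left over $h$ rounds after the shock. This identity transfers the inventory bound from the plan to the policy. The transfer costs no reward, because reward is linear in the action probabilities and $d_k$ has mean zero.

The main obstacle is that a linear perturbation can make probabilities negative, especially for actions that the plan seldom takes. For Gaussian shocks, an action of frequency $p$ has response of size about $p\sqrt\ell$ at most. Averaging over $L\asymp\ell^2$ blocks then keeps the perturbation below $p$. This reasoning fails in directions where shocks are rare. The filter \eqref{eq:z} repairs it by pooling each eigendirection of $\Sigma$ over a time inversely proportional to its variance. The inventory held up in the filter is small in every direction, however large $m$ is.

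Finally, drawing actions creates fresh noise. That noise lies in directions along which the rule already randomizes, so a small linear tilt can cancel it.

\section{Conclusion}

For stationary arrivals, whatever a clairvoyant trader earns with given storage can be earned online with polylogarithmically more, once capacities exceed the flow over one mixing time. The statement holds for any number of goods and any distribution, and it turns offline estimates into regret bounds.

Three questions remain. The best exponent of the logarithm in Theorem~\ref{thm:main} lies between $1/2$ and $2$. Our simulation count is a large polynomial, and it would be valuable to obtain the same guarantee from the observed history alone. Finally, the exact regret with several goods remains open when the fluid and hindsight values are far apart.

\appendix

\section{Proof of Proposition \ref{prop:limits}}\label{app:limits}

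In (a) and (b), translate so that $y_0=0$.

\paragraph{Part (a).}
Let $\xi$ be uniform on the unit circle, with flows $\pm\xi$. \citet{barany} show that any sequence in the unit ball of an $m$-dimensional normed space has signs for which all partial sums have norm at most $2m$. This gives the plan.

Let $B\ge1$ be an integer. If $|y|\le B$, then $|y\cdot\xi|\le1/4$ with probability at least $1/(7B)$. Either action then increases $|y|^2$ by at least $1/2$. A run of $3B^2$ such periods forces an exit from the ball of radius $B$. The probability of never leaving it is thus at most $(1-(7B)^{-3B^2})^{\lfloor T/(3B^2)\rfloor}$. This tends to zero when $B$ is a small multiple of $\sqrt{\log T/\log\log T}$.

\paragraph{Part (b).}
Let the state $i$ be uniform on $\{1,\dots,m\}$. Its menu has flows $\pm x_{ij}$ for $1\le j\le m$, where $x_{ij}=x_{ji}\in\{-1,1\}^m$. The plan pairs consecutive states $i,j$ and chooses $x_{ij}$ followed by $-x_{ij}$.

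Draw the vectors $x_{ij}$, $i\le j$, independently and uniformly. Fix one action for each state, and let $X$ be the sum of the $m$ chosen flows. The coordinates of $X$ are independent Rademacher sums whose squared coefficients total at most $2m$. Hence $\E e^{|X|^2/(8m)}\le2^{m/2}$. A union bound over the $(2m)^m$ choices gives a realization in which $|X|\le m\lambda$ for all of them, where $\lambda=\sqrt{8\log4m}$. For this realization,
\[
\frac1m\sum_i\max_j|y\cdot x_{ij}|\le\lambda|y|\qquad\text{for all }y.
\]
Put $B=\sqrt m/(4\lambda)$. While $\|y\|_\infty\le B$, the expected increase of $|y|^2$ is at least $m-2\lambda B\sqrt m=m/2$. Up to and including the exit time $\theta$ we have $|y|^2\le m(B+1)^2$. Therefore $\E\min\{\theta,T\}\le2(B+1)^2=o(T)$, and Markov's inequality gives the claim.

\paragraph{Part (c).}
Let the price $\pi_t$ move on $\{0,1/k,\dots,1\}$, up or down with probability $1/4$ each. It stays put otherwise, or when the move is blocked. The stationary law is uniform and $t_{\rm mix}=O(k^2)$. Summation by parts writes profit as
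\[
\sum_{t<T}y_t(\pi_{t+1}-\pi_t)+y_0\pi_1-y_T\pi_T .
\]
Hindsight holds one unit exactly during the upward moves and earns at least $(T-1)/(8k)$. The conditional price drift is positive only at price zero, where it equals $1/(4k)$. An online trader with capacity $B$ thus earns at most $B+BT/(4k^2)\le2BT/k^2$. \qed

\section{Estimates for the shocks}\label{app:shocks}

\paragraph{Conventions.}
In the proofs of the two theorems we may assume that $\tau\le T$ and that $N$ exceeds an absolute constant. Otherwise, after enlarging $C$, the average rule satisfies Theorem~\ref{thm:main} and holding satisfies Theorem~\ref{thm:empty}. We scale flows so that $R=1$, except in Appendix~\ref{app:empty}.

A quantity is \emph{polynomially bounded} if it is at most $CN^{C_0}$, where the absolute exponent $C_0$ does not depend on the constant $c$ in \eqref{eq:mix}. The symbol $\nu$ denotes any quantity at most $CN^{C_0-c}$. An event is \emph{rare} if its probability is at most $\nu$. Polynomial multiples of $\nu$ are again of this form, and polynomial unions of rare events are rare. Constants $C$ may depend on $c$. At the end we fix $c$ so that every $\nu$ that occurs is at most $N^{-3}$.

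We use the inequality of \citet{freedman}. If a martingale $M$ starts at zero, has increments bounded by $g$, and has predictable quadratic variation $\langle M\rangle$, then
\[
\Pp(|M_n|\ge x,\ \langle M\rangle_n\le V)\le2\exp\{-x^2/(2V+2gx/3)\}.
\]

\paragraph{Two norms.}
By \eqref{eq:mix}, after $k\tau$ steps the chain is within $(2\delta)^k$ of $P$. Hence $|S_j|\le2\tau$, $|\chi_j|\le4\tau$ and $|W_j|\le10\tau$. Since $\chi_{j-1}=\E[S_j+\chi_j\mid\cF_{(j-1)\tau}]$, the $W_j$ are stationary martingale differences. Each $W_j$ is a function of $\xi_{(j-1)\tau},\dots,\xi_{j\tau}$. Put $D=\Sigma/\rho^2$, so that $0\preceq D\preceq I$.

For finitely supported sequences in $\R^m$, define
\[
\|\gamma\|=\Big(\sum_j\gamma_j^\top\Sigma\gamma_j\Big)^{1/2}+\rho\max_j|\gamma_j|,\qquad
\|\psi\|_*=\sup_{\|\gamma\|\le1}\sum_j\gamma_j\cdot\psi_j .
\]
Both norms are unchanged by reindexing. Neither increases when entries are multiplied by scalars in $[-1,1]$.

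\begin{lemma}\label{lem:conc}
If $\gamma$ is deterministic and supported on $\{1,\dots,N\}$, then $|\sum_j\gamma_j\cdot W_j|\le C\sqrt\ell\,\|\gamma\|$ outside a rare event.
\end{lemma}

\begin{proof}
Take $\|\gamma\|=1$. The increments are at most $10\tau/\rho=\ell^{-1/2}$. The $j$th conditional variance is a function of $\xi_{(j-1)\tau}$ with values in $[0,1/\ell]$, and the means of these variances sum to at most one. By \eqref{eq:mix}, the states $\xi_{(j-1)\tau}$ can be coupled with independent ones, with failure probability at most $N\delta$. A Chernoff bound then shows that the variances sum to more than $c+2$ with probability at most $e^{-c\ell}+N\delta$. Apply Freedman's inequality with $V=c+2$ and $x=C\sqrt\ell$.
\end{proof}

\begin{lemma}\label{lem:level}
For $n\le N$ and every polynomially bounded function $\phi$ of the path,
\[
\big\|(\E[\phi W_j])_{1\le j\le n}\big\|_*\le C\sqrt\ell\;\E|\phi|+\nu .
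\]
There is a set of \emph{typical} states, of $P$-measure at least $1-\sqrt\delta$, such that the same inequality holds with both expectations conditioned on $\xi_t=\xi$, for every $t$ and every typical $\xi$.
\end{lemma}

\begin{proof}
For $\|\gamma\|\le1$, put $Z=\sum_{j=1}^n\gamma_j\cdot W_j$. Then $|Z|\le N$, so
\[
\E[\phi Z]\le C\sqrt\ell\,\E|\phi|+N\|\phi\|_\infty\Pp(|Z|>C\sqrt\ell).
\]
Lemma~\ref{lem:conc} gives the first claim. For the second, it suffices to prove the tail bound conditionally.

The joint law of $\xi_t$ and $(\xi_s)_{s\le t-\tau}$ is within $\delta$ of the product law. Call $\xi$ typical if the conditional law of this past, given $\xi_t=\xi$, is within $\sqrt\delta$ of its unconditional law. By stationarity the definition does not depend on $t$. Markov's inequality gives the stated measure. The conditional law of $(\xi_s)_{s\ge t+\tau}$ is within $\delta$ of its unconditional law for every $\xi$.

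Split $Z$ into the terms with $j\tau\le t-\tau$, the terms with $(j-1)\tau\ge t+\tau$, and at most three others. Lemma~\ref{lem:conc} applies to each of the first two parts, with an additional failure probability of at most $\sqrt\delta$. Each remaining term is at most one.
\end{proof}

The next lemma explains the filter. Correlations with the shocks are controlled in the norm $\|\cdot\|_*$, and after filtering the same norm controls fluctuations.

\begin{lemma}\label{lem:filter}
If $KL\le N$ and $\psi$ is deterministic and supported on $\{1,\dots,K\}$, then $|\sum_k\psi_k\cdot z_k|\le C\sqrt{L\ell}\,\|\psi\|_*$ outside a rare event.
\end{lemma}

\begin{proof}
Take $\|\psi\|_*=1$. Solving \eqref{eq:z} gives
\[
\sum_k\psi_k\cdot z_k=\sum_{i=1}^K\gamma_i\cdot\overline W_i,\qquad
\gamma_i=\rho^{-2}\sum_{h\ge0}(I-D)^h\psi_{i+h}.
\]
On sequences supported on $\{1,\dots,K\}$, the norm $\|\cdot\|$ is the support function of the compact convex set
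\[
\Big\{\Sigma^{1/2}\psi'+\rho\psi'':\ \sum_k|\psi'_k|^2\le1,\ \sum_k|\psi''_k|\le1\Big\}.
\]
Hence $\psi$ belongs to this set. Substituting, and using $\Sigma^{1/2}=\rho D^{1/2}$,
\begin{align*}
\Sigma^{1/2}\gamma_i&=\sum_hD(I-D)^h\psi'_{i+h}+\sum_hD^{1/2}(I-D)^h\psi''_{i+h},\\
\rho\gamma_i&=\sum_hD^{1/2}(I-D)^h\psi'_{i+h}+\sum_h(I-D)^h\psi''_{i+h}.
\end{align*}
Work in an eigenbasis of $D$. Each eigenvalue $\lambda\in[0,1]$ satisfies $\sum_h\lambda(1-\lambda)^{2h}\le\sum_h\lambda(1-\lambda)^h\le1$.

In the first line, each sum has $\ell_2$ norm at most one as a sequence in $i$. For the first sum, apply Young's convolution inequality in each coordinate. For the second, each $\psi''_k$ contributes a sequence of $\ell_2$ norm at most $|\psi''_k|$. In the second line, each sum has length at most one for every $i$. For the first, apply Cauchy--Schwarz in each coordinate. For the second, use the triangle inequality.

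Thus $\|\gamma\|\le4$. Expanding each $\overline W_i$ repeats its coefficient $L$ times, which gives a sequence of norm at most $4\sqrt L$. Lemma~\ref{lem:conc} finishes the proof.
\end{proof}

\section{The folded perturbation}\label{app:fold}

Fix a plan of horizon $n\tau$, with $n\le N$, and weights $w_k$. Put $w_k^+=\max_{0\le s<n}w_{k-s}$. Let $\overline S_k$ be the sum of the $S_j$ in round $k$. The centered flow after $K$ rounds, before rounding, is
\[
Z_K=\sum_{k=1}^K\Big(w_k\overline S_k+L\tau\int\sum_ad_k(\xi,a)x(\xi,a)\,dP\Big).
\]
All rounds considered start by period $T$, and $Z_K$ is used only for completed rounds.

\begin{proposition}\label{prop:fold}
If $C_L$ is large enough, the following hold.
\begin{enumerate}[label=$(\alph*)$]
\item The function $d_k$ is polynomially bounded and is determined by the end of round $k-2$. It satisfies $\E d_k(\xi,a)=0$ and $\sum_ad_k(\xi,a)=0$. For each typical $\xi$ and each $a$, outside a rare event,
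\[
|d_k(\xi,a)|\le w_k^+\,p(a\mid\xi)/16+\nu .
\]
\item Suppose $w$ has total variation at most $4$ and its support is covered by $J_w\ge1$ intervals of $n$ rounds. Suppose also that $K\le n$ or that the plan is closed. Then for each $f$, outside a rare event,
\[
|f\cdot Z_K|\le C\ell^2\big(w_K^+\sigma(f)+J_w\tau|f|\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Size of the perturbation.} The first assertions follow from \eqref{eq:mu}--\eqref{eq:d}, because $|\mu_s|\le10\tau$, $|z_k|\le N$, $\E z_k=0$ and $\sum_a\mu_s=0$. Apply the conditional form of Lemma~\ref{lem:level} to $\phi=\alpha_t(a)-p(a\mid\xi)$ and average over $t$. The average of $\E[|\phi|\mid\xi_t=\xi]$ is at most $2p(a\mid\xi)$. As sequences indexed by the lag, the responses therefore satisfy
\[
\|\tilde\mu(\xi,a)\|_*\le2\|\mu(\xi,a)\|_*\le C\sqrt\ell\,p(a\mid\xi)+\nu .
\]
Lemma~\ref{lem:filter} gives $|d_k(\xi,a)|\le C\ell L^{-1/2}w_k^+p(a\mid\xi)+\nu$ outside a rare event. The constant here does not depend on $C_L$. Taking $C_L$ large proves (a).

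\emph{The folding identity.} For $1\le i\le n$ let
\[
U_i=\sum_{t\in\text{block }i}\Big(\sum_a\alpha_t(a)x(\xi_t,a)-\bar x(\xi_t)\Big),
\]
and let $U_i=0$ otherwise. Integrating \eqref{eq:mu} gives
\[
G_s:=\tau\int\sum_ax(\xi,a)\mu_s(\xi,a)^\top dP=\frac1n\sum_{j=1}^n\E[U_{j+s}W_j^\top].
\]
Put $H_h=\Sigma+\sum_{|s|\le h}G_s$ for $h\ge0$. Substitute \eqref{eq:d} into $Z_K$ and collect the coefficient of $w_kz_{k-2}$. That coefficient is $H_{K-k}-\Sigma$, so
\begin{equation}\label{eq:fold}
Z_K=\sum_{k=1}^Kw_kH_{K-k}\,z_{k-2}+\sum_{k=1}^Kw_k(\overline S_k-\Sigma z_{k-2}).
\end{equation}
For $0\le i\le n$ define
\[
X_i=\sum_{j=1}^i(U_j+W_j)=Y_{i\tau}-i\tau v+\chi_i-\chi_0 .
\]
Extend this by $X_i=0$ for $i<0$ and $X_i=X_n$ for $i>n$. Distinct shocks are uncorrelated, so
\begin{equation}\label{eq:window}
H_h=\frac1n\sum_{j=1}^n\E\big[(X_{j+h}-X_{j-h-1})W_j^\top\big].
\end{equation}
Since $\E W_j=0$, deterministic terms in $X_i$ do not matter. Hence $H=H^Y+H^\chi$, where the two parts are given by \eqref{eq:window} with $X^Y_i=Y_{i\tau}-\E Y_{i\tau}$ and $X_i^\chi=\chi_i-\chi_0$, each extended in the same way.

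\emph{The first sum in \eqref{eq:fold}.} Take $|f|=1$, and let $h$ range over at most $n$ consecutive lags. In either part of $H_h^\top f$, group the terms of \eqref{eq:window} by the index $i$ of $X_i$. There are at most $2n$ groups with $i=j+h$, and at most $n$ nonzero groups with $i=j-h-1$. As a sequence in $h$, each group is a reindexed restriction of $\pm n^{-1}(\E[(f\cdot X_i)W_j])_{1\le j\le n}$. Lemma~\ref{lem:level} bounds its norm by $n^{-1}C\sqrt\ell\,\E|f\cdot X_i|+\nu$.

Since $|X_i^\chi|\le8\tau$, the sequence $((H^\chi_h)^\top f)$ has $\|\cdot\|_*$-norm at most $C\sqrt\ell\,\tau$ on any $n$ consecutive lags. For $H^Y$ we obtain
\[
\big\|((H_h^Y)^\top f)_{0\le h<n}\big\|_*
\le C\sqrt\ell\Big(\frac2n\sum_{i=1}^n\sigma_{i\tau}(f)+\sigma_{n\tau}(f)\Big)+\nu
\le C\sqrt\ell\,(\sigma(f)+\tau).
\]
The last step uses $|\sigma_t(f)-\sigma_{t-1}(f)|\le2$. Lags $h\ge n$ do not occur if $K\le n$, and $H^Y_h=0$ at those lags if the plan is closed. The weights attached to lags $h<n$ are at most $w_K^+$. The coefficient sequence of the first sum therefore has $\|\cdot\|_*$-norm at most $C\sqrt\ell\,(w_K^+\sigma(f)+J_w\tau)$. Lemma~\ref{lem:filter} multiplies this by $C\sqrt{L\ell}\le C\ell^{3/2}$, as required.

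\emph{The second sum in \eqref{eq:fold}.} By \eqref{eq:z} and the definition of the shocks, for every $i\le K$,
\[
\sum_{k=1}^i(\overline S_k-\Sigma z_{k-2})=\overline W_i+\rho^2z_{i-1}+\chi_0-\chi_{iL}.
\]
We have $|\overline W_i|\le10L\tau$. A sequence whose only nonzero entry is $f$ has $\|\cdot\|_*$-norm at most $1/\rho$. Lemma~\ref{lem:filter} thus gives $\rho^2|f\cdot z_{i-1}|\le C\sqrt{L\ell}\,\rho\le C\ell^2\tau$ outside a rare event. So all these partial sums are at most $C\ell^2\tau$ in direction $f$. Summation by parts against $w$ loses a factor of at most five.
\end{proof}

\section{Rounding}\label{app:round}

\begin{proposition}\label{prop:round}
Let $p_1,\dots,p_T$ be deterministic rules. Let each $d_t$ be polynomially bounded and $\cF_{t-\tau}$-measurable, with $\sum_ad_t(\xi,a)=0$ and
\begin{equation}\label{eq:small}
\E\int\sum_a\big(|d_t(\xi,a)|-p_t(a\mid\xi)/4\big)^+dP\le\nu .
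\end{equation}
If $C_\kappa$ is large enough, Step 4 of Section~\ref{sec:echo} has the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item The law of $(\xi_t,a_t)$ is within $\nu$ of $P(d\xi)\,(p_t(a\mid\xi)+\E d_t(\xi,a))$ in total variation.
\item For each $f$, outside a rare event,
$\max_{t\le T}|f\cdot\sum_{s\le t}(\eta_s(\xi_s,a_s)-u_s)|\le C\ell\tau|f|$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A linear recursion.} The rule $q_t$ is $\cF_{t-\tau}$-measurable. Its normalizing constant lies in $[1/2,3/2]$, so $q_t\le3p_t$. Let
\[
\Delta_t=\int\sum_a(|d'_t|-p_t/2)^+dP
\]
be the clipped mass, which is polynomially bounded. Since $\sum_ad'_t=0$, clipping and normalizing give $\int\sum_a|q_t-p_t-d'_t|\,dP\le2\Delta_t$. Put $\Gamma_t=\int\sum_ap_t\eta_t\eta_t^\top dP$. We have $|\eta_t|\le2$, so $0\preceq\kappa\Gamma_t\preceq I$ when $C_\kappa\ge16$.

Let $M_t=\eta_t(\xi_t,a_t)-\E[\eta_t(\xi_t,a_t)\mid\cF_{t-\tau}]$. Given $\cF_{t-\tau}$, the law of $\xi_t$ is within $\delta$ of $P$. Therefore
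\[
\zeta_t=(I-\kappa\Gamma_t)\zeta_{t-\tau}+M_t+e_t,\qquad|e_t|\le4\Delta_t+4\delta ,
\]
where $|M_t|\le4$ and $\E[M_tM_t^\top\mid\cF_{t-\tau}]\preceq3\Gamma_t+4\delta I$. Write $\zeta=\zeta^M+\zeta^e$ for the solutions driven by $M$ and by $e$. Then $|\zeta_t^e|\le\sum_{s\le t}|e_s|$.

\emph{The martingale part.} Fix $t$ and $f$. Set $f_t=f$ and $f_{s-\tau}=(I-\kappa\Gamma_s)f_s$. Then $f\cdot\zeta_t^M=\sum_sf_s\cdot M_s$, where $s$ ranges over $1\le s\le t$ with $s\equiv t\pmod\tau$. This is a martingale sum with increments at most $4|f|$. Also
\[
\kappa f_s^\top\Gamma_sf_s\le|f_s|^2-|f_{s-\tau}|^2 .
\]
Its predictable quadratic variation thus telescopes to at most $4|f|^2/\kappa$. By Freedman's inequality, outside a rare event,
\begin{equation}\label{eq:mart}
|f\cdot\zeta^M_t|\le C'\sqrt{C_\kappa}\,\ell\,|f|,
\end{equation}
where $C'$ does not depend on $C_\kappa$. Choose $C_\kappa\ge(16C')^2$. Then for each fixed $(\xi,a)$ we have $\kappa|\eta_t(\xi,a)\cdot\zeta^M_{t-\tau}|\le1/8$ outside a rare event.

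\emph{Clipping is negligible.} Let $E_t$ be the event $\sum_{s\le t-\tau}|e_s|\le1$. On $E_t$ we have $\kappa|\eta_t\cdot\zeta^e_{t-\tau}|\le1/8$, and so
\[
(|d'_t|-p_t/2)^+\le(|d_t|-p_t/4)^++p_t\,\big(\kappa|\eta_t\cdot\zeta^M_{t-\tau}|-1/8\big)^+ .
\]
Integrate, using \eqref{eq:small}, the preceding paragraph, and $|\zeta^M_{t-\tau}|\le4T$. This gives $\E[\one_{E_t}\Delta_t]\le\nu$, and hence $\E\sum_t\one_{E_t}|e_t|\le\nu$.

Suppose the running sum of the $|e_s|$ first exceeds one at time $t$. Then $E_s$ holds for all $s\le t$, so $\sum_s\one_{E_s}|e_s|>1$. By Markov's inequality this is rare. Thus $\sum_{s\le T}|e_s|\le1$ outside a rare event. Since $\Delta_t$ is polynomially bounded, $\E\Delta_t\le\nu$ as well.

\emph{Conclusion.} The sum in (b) equals $\zeta_{t-\tau+1}+\dots+\zeta_t$. So (b) follows from \eqref{eq:mart} and $|\zeta_s^e|\le1$. The law of $(\xi_t,a_t)$ is within $\delta+2\E\Delta_t$ of $P(d\xi)(p_t+\E d_t')$. Finally, $\E\zeta^M_{t-\tau}=0$ and $\E|\zeta^e_{t-\tau}|\le\nu$, so $\E d'_t$ differs from $\E d_t$ by at most $\nu p_t$. This proves (a).
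\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:storage}}\label{app:main}

\paragraph{Reward and inventory.}
Let $n=\lceil T/\tau\rceil$. Extend the plan to horizon $n\tau$ by setting $\alpha_t=p(\cdot\mid\xi_t)$ for $t>T$. This leaves $p$ and $v$ unchanged, and the new spread is at most $2\sigma(f)+4\tau|f|$. Run \ECHO{} with $p_t=p$ and with $w_k=1$ in each of the at most $n$ rounds.

Proposition~\ref{prop:fold}(a) implies \eqref{eq:small}, because atypical states and rare events contribute at most a polynomial multiple of $\nu$. The two-round delay makes $d_t$ measurable with respect to $\cF_{t-\tau}$. Since $\E d_t=0$, Proposition~\ref{prop:round}(a) proves part (a) of the theorem.

At the end of round $K$, that is, at $t=KL\tau$,
\[
y_t-y_0-tv=Z_K+\sum_{s\le t}(\eta_s(\xi_s,a_s)-u_s).
\]
Within a round the left side changes by at most $2L\tau$. Part (b) follows from Proposition~\ref{prop:fold}(b) with $J_w=1$, Proposition~\ref{prop:round}(b), and a union bound over rounds.

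\paragraph{Implementation.}
The policy uses $\Sigma$, the matrices $G_s$, the realized shocks, and the values of $p$ and $\mu_s$ at observed states. In particular, $u_t$ is a linear combination of the vectors $G_sz_k$. Truncating the series for $\chi_j$ after its first term changes it by at most $\nu$. After this truncation, each required quantity is built from polynomially bounded variables by sums, products, and a bounded depth of nested expectations. The simulator can sample every one of these expectations.

Replace each expectation by a sample mean. By Hoeffding's inequality and a union bound, $N^{O(c)}$ samples make all errors at most $\nu$ outside a rare event. Along a fixed history of states and actions, such errors change $q_t(\cdot\mid\xi_t)$ by at most a polynomial multiple of $\nu$. Indeed, \eqref{eq:z} applies a matrix of norm at most $1+\nu$ at most $N$ times, $\zeta_t$ is a plain sum, clipping is Lipschitz, and the normalizing constant is at least $1/2$. The sampled and exact policies can therefore be coupled to take the same actions outside a rare event. This proves part (c). \qed

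\paragraph{Proof of Corollary \ref{cor:storage}.}
Let $\bar\sigma\in\R^m_+$ list the spreads in the coordinate directions. A nonnegative random variable has mean absolute deviation at most twice its mean. Hence, coordinatewise,
\[
\bar\sigma\le\frac2T\sum_t\E(y^*+Y_t)+2\E(y^*+Y_T)\in4\cK .
\]
Let $s=C\ell^2(\bar\sigma+\tau R\one)$, with $C$ as in Theorem~\ref{thm:main}(b), and start from $y_0=y^*+s$. Apply that bound to all $m$ coordinates. With probability at least $1-N^{-2}$,
\[
y^*+tv\le y_t\le y^*+tv+2s\qquad(t\le T).
\]
The point $y^*+tv$ lies between $y^*$ and $\E(y^*+Y_T)$, so it belongs to $\cK$. This proves the inventory claim. The other claims follow from Theorem~\ref{thm:main}(a). \qed

\section{Starting and ending empty}\label{app:empty}

We pass gradually through plans of doubling horizons. While a plan gains weight, it also builds the reserve that covers its own fluctuations.

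\subsection{Proof of Theorem \ref{thm:empty}}

\paragraph{Step 1: each plan can build its own reserve.}
For $j\ge0$ put $n_j=2^j$ and $T_j=n_j\tau$. Let plan $j$ be an optimal closed plan for $\Vhs(T_j)$. A superscript $j$ marks the objects attached to it, including its shocks and filter. Plan $-1$ always holds. The mean inventory
\[
\overline Y^j=\frac1{T_j}\sum_{t=1}^{T_j}\E Y^j_t
\]
lies in $\cK$ and has coordinates at most $RT_j$. Since $Y^j_t\ge0$ and the plan is closed, its spread in coordinate $i$ is at most $2\overline Y^j_i$.

With $\theta_t=(T_j+1-2t)/T_j\in(-1,1)$, define
\[
g^j(\xi,a)=\frac1{T_j}\sum_{t=1}^{T_j}\theta_t\,\E[\alpha^j_t(a)\mid\xi_t=\xi].
\]
Then $|g^j|\le p^j$. Also $\sum_ag^j=0$, because $\sum_t\theta_t=0$. Summation by parts, with $Y^j_0=Y^j_{T_j}=0$, gives
\begin{equation}\label{eq:steer}
\int\sum_ag^j(\xi,a)x(\xi,a)\,dP=\frac1{T_j}\sum_t\theta_t\,\E(Y^j_t-Y^j_{t-1})=\frac{2\overline Y^j}{T_j}.
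\end{equation}

\paragraph{Step 2: the schedule.}
Let $\Lambda=4C\ell^2$, with $C$ from Proposition~\ref{prop:fold}(b). Fix an absolute integer $C_1\ge\max\{3,8\Lambda/L\}$, and put $\omega=\lceil c\ell\rceil$. \emph{Handover $j$} lasts $K_j=2\omega C_1n_j$ rounds. In its $i$th round, plan $j$ has weight
\[
\big(1+e^{\omega-i/(C_1n_j)}\big)^{-1},
\]
and plan $j-1$ has the remaining weight.

There are $K=\lfloor T/(L\tau)\rfloor$ complete rounds. If $K\le2K_0$, hold throughout, which loses at most $2T\le C\ell^3\tau$. Otherwise let $J$ be the largest index with $2\sum_{j\le J}K_j<K$. Then $J=O(\ell)$ and $2K_J<K\le8K_J$. Perform handovers $0,\dots,J$, stay with plan $J$, and then run the handovers backward, ending in round $K-1$. Round $K$ has all its weight on holding. Hold in any periods left over.

Let $w^j_k$ be the weight of plan $j\ge0$ in round $k$. It has total variation at most $4$, and $w_0^j=w_K^j=0$. Its support is covered by $O(\ell)$ intervals of $n_j$ rounds. The logarithm of the logistic function is $1$-Lipschitz, and the jumps at the ends of handovers are at most $\nu$. Therefore
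\begin{equation}\label{eq:slow}
|w^j_k-w^j_{k-1}|\le\frac{2w^j_k}{C_1n_j}+\nu,\qquad w_k^{j,+}\le2w^j_k+\nu .
\end{equation}
The second inequality follows by iterating the first at most $n_j$ times.

\paragraph{Step 3: the policy.}
Let $d^j_k$ be the perturbation \eqref{eq:d} for plan $j$ and weights $w^j$. In round $k$, apply the rounding step to
\[
p_k=\sum_{j=-1}^Jw^j_kp^j,\qquad
d_k=\sum_{j=0}^J(d^j_k+\lambda^j_kg^j),\qquad
\lambda_k^j=\frac{\Lambda n_j}{2L}(w^j_k-w^j_{k-1}).
\]
By \eqref{eq:slow}, $|\lambda^j_k|\le w^j_k/8+\nu$. By Proposition~\ref{prop:fold}(a) and \eqref{eq:slow}, $|d^j_k|\le w^j_kp^j/8+\nu$ at each typical state, outside a rare event. Hence \eqref{eq:small} holds.

\paragraph{Step 4: inventory.}
All the plans have zero drift. By \eqref{eq:steer}, the term $\lambda^j_kg^j$ contributes flow $\Lambda(w^j_k-w^j_{k-1})\overline Y^j$ in round $k$. At $t=kL\tau$ we thus have
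\[
y_t=b\one+\sum_{j=0}^J\big(Z^j_k+\Lambda w^j_k\overline Y^j\big)+\sum_{s\le t}(\eta_s(\xi_s,a_s)-u_s).
\]
By Proposition~\ref{prop:fold}(b) with $J_w=O(\ell)$ and by \eqref{eq:slow}, outside a rare event,
\[
|Z^j_{k,i}|\le\Lambda w^j_k\overline Y^j_i+C\ell^3\tau R\qquad\text{for all }i,j,k .
\]
The rounding term is at most $C\ell\tau R$ in each coordinate, and inventory moves by at most $L\tau R$ within a round. These additive terms total at most $b$ when $C_b$ is large. From the end of round $k$ to the end of the next round, it follows that
\[
0\le y_t\le2b\one+2\Lambda\sum_{j=0}^Jw^j_k\overline Y^j .
\]
The last sum lies in $\cK$ and vanishes for $k=K$. Also $2K_J<K$ gives $T_J\le T/(4\omega C_1L)$, so $2\Lambda RT_J\le RT/\ell$. This proves \eqref{eq:envelope} and the terminal bound.

\paragraph{Step 5: reward.}
Apply Proposition~\ref{prop:round}(a). The terms $d^j_k$ have mean zero. The rewards of the terms $\lambda^j_kg^j$ cancel over time, because $\sum_k\lambda^j_k=0$. The rule $p^j$ earns $\Vhs(T_j)/T_j\ge\FL-\Gap(T)/T_j$ per period. It has positive weight during $O(\ell n_j)L\tau=O(\ell^3T_j)$ periods. Each of the $O(\ell)$ plans therefore loses $O(\ell^3\Gap(T))$ against the fluid value. Holding has positive weight during $O(\ell^3\tau)$ periods and loses at most two in each. This proves part (a).

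For part (b), hold throughout if $T\le3mb$. Otherwise spend $mb$ periods buying $b$ units of each good, and apply part (a) for the next $T-3mb$ periods. Use the last $2mb$ periods to sell what remains. The additional loss is at most $6mb$. \qed

\subsection{Proof of Corollary \ref{cor:markov}}

Take $\cK=\R_+$ and $N=\max\{T,3\}$. For $u\in[0,1]$, call a price \emph{high} if it exceeds $u$ and \emph{low} otherwise. Writing $\pi=\int_0^1\one\{\pi>u\}\,du$ expresses profit as the integral over $u$ of net sales at high prices. For a balanced rule, these equal net purchases at low prices. Hence
\[
\FL\le\int_0^1\min\{F(u),1-F(u)\}\,du .
\]

The hindsight problem of horizon $n$ fixes the total trade and bounds the sums over a laminar family, namely singletons and prefixes. Its feasible set is therefore a base polyhedron. On a base polyhedron, one greedy vertex is optimal for all linear objectives consistent with a given ordering of the coefficients \citep{fujishige}. So one plan is optimal for all $u$ simultaneously.

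At level $u$, the optimum is the largest number of disjoint pairs consisting of a low price and a later high price. This is the number of highs minus the largest excess of highs over lows in a prefix. It is also the number of lows minus the largest excess of lows over highs in a suffix. Use the first expression when $F(u)\ge1/2$ and the second otherwise. In both cases the excess over $t$ periods has mean $-t|2F(u)-1|$.

Split these periods into residue classes modulo $\tau$, and couple each class with independent states. By Hoeffding's inequality, outside a rare event the excess is within $C\sqrt{t\tau\ell}$ of its mean for all $t\le T$. Maximizing over $t$ gives
\[
\Gap(T)\le C\tau\ell\int_0^1\min\Big\{\sqrt T,\frac1{|2F(u)-1|}\Big\}\,du=\widetilde O\big(T^{\beta/(2\beta+2)}\big).
\]
The last step splits the integral at $|u-u_0|=T^{-1/(2\beta+2)}$ and uses $\tau=O(t_{\rm mix}\ell)$.

Apply Theorem~\ref{thm:empty}(b). For large $T$, the bound $2b+T/\ell$ is below the capacity. If a proposed trade would violate a storage limit, or leave more units than remaining periods, sell down to zero instead and then hold. The resulting policy is feasible on every path. The switch occurs with probability at most $N^{-2}$ and costs at most $2/N$ in expectation. Hindsight profit is at most $T\,\FL$, so the regret bound follows. \qed

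\end{document}
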